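\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\sZ{\mathsf Z}
\newcommand\ol[1]{\overline{#1}}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rk{rk}

\begin{document}

\title[Minimal presentations and face dimension: short proofs]{Minimal presentations and face dimension in the Kunz polyhedron:\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gomes, O'Neill and Torres Davila showed how the Kunz poset $P$ of a face of the Kunz polyhedron $P_m$ determines the dimension of the face, as well as a minimal presentation of each numerical semigroup in its relative interior. We give short proofs of both theorems, starting from the definitions. The main observation is that connected components of factorization graphs can be recognized by a test that does not mention the element being factored. The same test makes sense in $P$, and if $b(P)$ sets pass it there, then every minimal presentation has $b(P)-m$ relations. The dimension formula comes from one explicit linear isomorphism.
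\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S$ of $\NN=\{0,1,2,\ldots\}$ that omits only finitely many integers. Its least positive element $m$ is its \emph{multiplicity}; we assume $m\ge2$. Let $a_p$ be the least element of $S$ in the class $p\in\ZZ_m$. These $m$ numbers form the \emph{Ap\'ery set}
\[
\Ap(S;m)=\{n\in S: n-m\notin S\},
\]
and setting $p\preceq q$ when $a_p+a_{q-p}=a_q$ makes $\ZZ_m$ into the \emph{Kunz poset} of $S$.

Kunz~\cite{kunz} parametrized the numerical semigroups of multiplicity $m$ by integer points of a polyhedron $P_m$, whose faces were later described through Kunz posets~\cite{wilf,ko}. Gomes, O'Neill and Torres Davila~\cite{got} proved two theorems about a face $F$ with Kunz poset $P$, and these underlie much subsequent work~\cite{faces,walk,card}. We reprove both in full:
\begin{itemize}
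\item
the dimension of $F$ is the number of atoms of $P$ minus the rank of a presentation matrix of $P$ (Section~\ref{sec:dim}; this is \cite[Theorem~4.3]{got}); and
\item
an $m$-centric minimal presentation of a semigroup in $F$ consists of a minimal presentation of $P$ and one relation for each outer Betti element of $P$, and the size of a minimal presentation is constant on $F$ (Section~\ref{sec:count}; these are \cite[Theorem~5.13 and Corollaries~5.14 and~5.16]{got}).
\end{itemize}

The constancy of the size had been proved earlier by Kunz~\cite{kunz}, along with that of all Betti numbers; see \cite[Section~2]{apery} for an account, and the rest of that paper for explicit resolutions. On that route, one converts relations into generators of a toric ideal~\cite{herzog} and uses the invariance of graded Betti numbers modulo a nonzerodivisor to pass to an Artinian ring that depends only on $F$. The outcome is the number of relations, but not their description. The description in~\cite{got} is reached by building a nilsemigroup from $F$, comparing its presentations with those of $S$, and then treating the relations outside the Ap\'ery set separately. For these, three lemmas prepare a two-way argument matching outer Betti elements with certain components of factorization graphs. Rosales~\cite{unique} had handled the case in which Ap\'ery elements factor uniquely.

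Our proof rests on one observation. Drop the word ``outer'' from the definition of an outer Betti element, and call the result a \emph{block}. This definition can be read in $S$ as well as in $P$, and in $S$ it is just the definition of a connected component of a factorization graph (Lemma~\ref{l:blocks}). The factorization sets of $P$ are those of $S$ that avoid the generator $m$, so the same is automatically true of blocks. This accounts for the relations inside and outside the Ap\'ery set together, and gives their number as
\[
(\text{number of blocks of }P)-m.
\]
No rings or nilsemigroups are needed, and the count does not pass through a special kind of presentation. For the dimension formula, a direct isomorphism replaces the row reduction of~\cite{got}.

The notion of an outer Betti element, and its link with components, are due to~\cite{got}; our contribution is the shorter argument. We use no result of~\cite{got}, and we include the proof of the one classical fact on presentations that we need.

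\section{Background}
\label{sec:background}

In this section, we fix terminology, first for presentations (see~\cite{numerical}) and then for the Kunz polyhedron (see~\cite{ko}). Let $n_0=m,n_1,\ldots,n_k$ be the minimal generators of $S$, and let $e_0,\ldots,e_k$ be the standard basis of $\NN^{k+1}$.

\begin{defn}\label{d:presentation}
The \emph{fibers} of $S$ are the factorization sets
\[
\sZ_S(n)=\{z\in\NN^{k+1}: z_0n_0+\cdots+z_kn_k=n\},\qquad n\in S.
\]
A \emph{trade at $n$} is a pair $(z,z')$ of elements of $\sZ_S(n)$. It permits the \emph{moves} $z+w\leftrightarrow z'+w$, where $w$ is any non-negative integer vector. A set $\rho$ of trades \emph{connects} a fiber if any two elements of that fiber are joined by a sequence of moves from $\rho$. It is a \emph{presentation} of $S$ if it connects every fiber, that is, if it generates the congruence whose classes are the fibers. A presentation is \emph{minimal} if no proper subset is a presentation.
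\end{defn}

\begin{defn}\label{d:graph}
For $B\subseteq\NN^{k+1}$, let $\supp(B)$ be the set of indices $i$ such that $z_i>0$ for some $z\in B$, and put
\[
B-e_i=\{z-e_i: z\in B,\ z_i>0\}.
\]
The \emph{factorization graph} $\nabla_B$ has vertex set $B$, with $z$ and $z'$ adjacent when $z_i,z_i'>0$ for some $i$. We abbreviate $\nabla_{\sZ_S(n)}$ to $\nabla_n$. Given a set $\rho$ of trades, let $G_n(\rho)$ be the multigraph whose vertices are the components of $\nabla_n$, with one edge (possibly a loop) for each trade of $\rho$ at $n$.
\end{defn}

The next lemma and its proof are classical~\cite{rosales,numerical}. Note that a summand in $S$ of an Ap\'ery element is again an Ap\'ery element.

\begin{lemma}\label{l:tree}
Let $A$ be $S$ or $\Ap(S;m)$, and let $\rho$ be a set of trades at elements of $A$. Then $\rho$ connects $\sZ_S(n)$ for all $n\in A$ if and only if $G_n(\rho)$ is connected for all $n\in A$. It is minimal with this property if and only if each of these graphs is a tree.
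\end{lemma}

\begin{proof}
A move in $\sZ_S(n)$ with $w\ne0$ stays within a component of $\nabla_n$, and a move with $w=0$ is an edge of $G_n(\rho)$. So the condition is necessary. For sufficiency, induct on $n\in A$. If $z,z'\in\sZ_S(n)$ have $z_i,z_i'>0$, then $z-e_i$ and $z'-e_i$ are factorizations of $n-n_i\in A$, so they are joined by moves, and hence so are $z$ and $z'$. Thus moves connect each component of $\nabla_n$, and the trades at $n$ link the components. The last claim follows because each trade is an edge of exactly one $G_n(\rho)$.
\end{proof}

\begin{defn}\label{d:cone}
The \emph{Kunz cone} $\mathcal C_m$ consists of the points $x\in\RR_{\ge0}^{\ZZ_m}$ with
\[
x_0=0\qquad\text{and}\qquad x_p+x_q\ge x_{p+q}\quad\text{for all }p,q\in\ZZ_m.
\]
The \emph{Kunz polyhedron} $P_m$ is the same set in the coordinates $\kappa_p=(x_p-p)/m$, for $1\le p\le m-1$, and we identify the faces of the two. A face $F$ is \emph{non-degenerate} if no $x_p$ with $p\ne0$ vanishes on all of $F$. Its \emph{Kunz poset} is then $\ZZ_m$, with $p\preceq q$ when $x_p+x_{q-p}=x_q$ on all of $F$. The Ap\'ery tuple $(a_p)$ of $S$ lies in $\mathcal C_m$, and its coordinates $\kappa_p$ form the \emph{Kunz tuple} of $S$. We say $S$ is \emph{in} $F$ if $(a_p)$ lies in the relative interior of $F$; such a face is non-degenerate.
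\end{defn}

We use two basic facts about a face $F$ of a polyhedral cone. A linear form that is non-negative on $F$ and zero at a relative interior point is zero on $F$. Also, the span of $F$ is cut out by those defining constraints that hold with equality on $F$. By the first fact, a semigroup in $F$ has the same Kunz poset as $F$.

\section{Factorizations in Kunz posets}
\label{sec:posets}

In this section, we define the fibers of a Kunz poset and identify them with the fibers of Ap\'ery elements. For the rest of the paper, $F$ is a non-degenerate face, $a$ is a point in its relative interior, and $P$ is its Kunz poset. Thus $a_p>0$ for $p\ne0$. The \emph{atoms} $p_1,\ldots,p_k$ of $P$ are the elements covering $0$. For $x\in\RR^{\ZZ_m}$ and $u\in\NN^k$, put
\[
\pi(x)=(x_{p_1},\ldots,x_{p_k})\qquad\text{and}\qquad \ol u=u_1p_1+\cdots+u_kp_k\in\ZZ_m.
\]

\begin{defn}\label{d:posetfibers}
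The \emph{fibers} of $P$ are the $m$ sets
\[
\sZ_P(p)=\{u\in\NN^k:\ol u=p\text{ and }u\cdot\pi(x)=x_p\text{ for all }x\in F\},\qquad p\in\ZZ_m.
\]
The complement of their union in $\NN^k$ is denoted $\sZ_P(\infty)$, and is not called a fiber. Trades, presentations and minimal presentations of $P$ are defined from these fibers as in Definition~\ref{d:presentation}.
\end{defn}

It is immediate that $0\in\sZ_P(0)$, that $e_i\in\sZ_P(p_i)$, and that
\begin{equation}\label{eq:add}
\sZ_P(p)+\sZ_P(q)\subseteq\sZ_P(p+q)\qquad\text{whenever }p\preceq p+q.
\end{equation}
Each fiber is finite, since $\pi(a)$ has positive entries. Each is also nonempty, by~\eqref{eq:add} and induction on $a_p$: a nonzero $p$ that is not an atom has $a_p=a_q+a_{p-q}$ for some $q\ne0,p$.

\begin{lemma}\label{l:chain}
Write $u\in\NN^k$ as $e_{i_1}+\cdots+e_{i_r}$ in any order, and let $q_j=p_{i_1}+\cdots+p_{i_j}$. Then
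\[
u\in\sZ_P(\ol u)\iff u\cdot\pi(a)=a_{\ol u}\iff 0=q_0\preceq q_1\preceq\cdots\preceq q_r.
\]
In particular, the fibers depend only on $P$.
\end{lemma}

\begin{proof}
We have $u\cdot\pi(x)-x_{\ol u}=\sum_{j=1}^r(x_{q_{j-1}}+x_{q_j-q_{j-1}}-x_{q_j})$. The $j$th summand is non-negative on $F$, so it vanishes at $a$ exactly when it vanishes on $F$, which means $q_{j-1}\preceq q_j$.
\end{proof}

When $S$ is in $F$, we take $a$ to be its Ap\'ery tuple. Since the fibers of $P$ are nonempty, $S$ is generated by $n_0=m$ and the $n_i=a_{p_i}$. These generators are minimal, because splitting $n_i$ into two nonzero elements of $S$ would split it into two Ap\'ery elements, whereas $p_i$ is an atom. We regard $\NN^k$ as the subset $\{z_0=0\}$ of $\NN^{k+1}$.

\begin{lemma}\label{l:fibers}
If $S$ is in $F$, then the fibers of $S$ contained in $\NN^k$ are those of the Ap\'ery elements, and they are the fibers of $P$; namely, $\sZ_S(a_p)=\sZ_P(p)$.
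\end{lemma}

\begin{proof}
An element $n$ has a factorization with $z_0>0$ exactly when $n-m\in S$. A vector $u\in\NN^k$ is a factorization of the integer $u\cdot\pi(a)$, whose class modulo $m$ is $\ol u$. By Lemma~\ref{l:chain}, this integer is $a_p$ exactly when $u\in\sZ_P(p)$.
\end{proof}

\begin{remark}\label{r:conventions}
Our definitions agree with those of \cite[Section~3]{got}. There, factorizations are taken in the nilsemigroup in which $p\oplus q$ is $p+q$ if $p\preceq p+q$ and is $\infty$ otherwise. By Lemma~\ref{l:chain}, this gives the same sets $\sZ_P(p)$ and $\sZ_P(\infty)$. A (minimal) presentation is defined there by taking a (minimal) generating set $\sigma$ of the congruence with these classes and discarding the pairs from $\sZ_P(\infty)$.

As $\sZ_P(\infty)+\NN^k\subseteq\sZ_P(\infty)$, the discarded pairs give no moves within fibers, so what remains is a presentation in our sense. It is minimal if $\sigma$ is, since a smaller presentation could replace it in $\sigma$. Conversely, a presentation $\rho$ in our sense generates the congruence once all pairs from $\sZ_P(\infty)$ are added. Congruences on $\NN^k$ are finitely generated~\cite{redei}, so this generating set contains a minimal one, which must include all of $\rho$ if $\rho$ is minimal.
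\end{remark}

\section{Face dimension by projection to the atoms}
\label{sec:dim}

In this section, we identify the span of $F$ with the kernel of a presentation matrix. The face $F$ need not contain any numerical semigroups.

\begin{defn}\label{d:matrix}
The \emph{presentation matrix} $M_\rho$ of a presentation $\rho$ of $P$ has $k$ columns, and has one row $u-v$ for each $(u,v)\in\rho$.
\end{defn}

\begin{thm}\label{t:dim}
For every presentation $\rho$ of $P$, the projection $\pi$ maps the span of $F$ isomorphically onto $\ker M_\rho\subseteq\RR^k$. In particular, $\dim F=k-\rk(M_\rho)$.
\end{thm}

\begin{example}\label{e:dim}
The face containing $\langle6,7,8,9\rangle$ has atoms $1,2,3$. Besides $\{0\}$ and the three sets $\{e_i\}$, its fibers are
\[
\sZ_P(4)=\{(1,0,1),(0,2,0)\}\qquad\text{and}\qquad\sZ_P(5)=\{(0,1,1)\}.
\]
Values of $x_1,x_2,x_3$ extend to a point of the span exactly when the two resulting formulas for $x_4$ agree, that is, when $x_1-2x_2+x_3=0$. So $\dim F=2$.
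\end{example}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Each row of $M_\rho$ is a difference of two elements of a fiber. Each such difference is in turn a signed sum of rows, since $\rho$ connects the fiber. Hence $y\in\ker M_\rho$ if and only if $u\mapsto u\cdot y$ is constant on every fiber. The span of $F$ is
\[
V=\{x: x_0=0,\text{ and }x_p+x_q=x_{p+q}\text{ whenever }p\preceq p+q\}.
\]
For $u\in\sZ_P(p)$, the equation $x_p=u\cdot\pi(x)$ holds on $F$, and so on $V$. Thus $\pi$ maps $V$ into $\ker M_\rho$, and does so injectively because the fibers are nonempty. Conversely, given $y\in\ker M_\rho$, set $x_p=u\cdot y$ for any $u\in\sZ_P(p)$. Then $x_0=0$ and $\pi(x)=y$, and $x\in V$ by~\eqref{eq:add}.
\end{proof}

\begin{remark}
The injectivity of $\pi$ on $F$ and the formula $x_p=u\cdot\pi(x)$ also appear in \cite[Section~3]{walk}, where the dimension formula is quoted from~\cite{got}.
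\end{remark}

\section{Counting minimal relations by blocks}
\label{sec:count}

In this section, we recover minimal presentations from $P$. Throughout, $S$ is a numerical semigroup in $F$.

\begin{defn}\label{d:block}
Let $X$ be $S$ or $P$. A \emph{block} of $X$ is a nonempty set $B$ of vectors (in $\NN^{k+1}$ or $\NN^k$, respectively) such that
\begin{enumerate}[(i)]
\item $B-e_i$ is a fiber of $X$ for each $i\in\supp(B)$, and
\item $\nabla_B$ is connected.
\end{enumerate}
The blocks of $P$ contained in $\sZ_P(\infty)$ are its \emph{outer Betti elements}, as in \cite[Definition~5.2]{got}. We write $b(P)$ for the number of all blocks of $P$, including $\{0\}$. It is finite, since each nonzero vector in a block lies in one of the finite sets $\sZ_P(p)+e_i$.
\end{defn}

\begin{example}\label{e:blocks}
In Example~\ref{e:dim}, each of the seven vectors lying in a fiber is a block by itself. The remaining blocks are the outer Betti elements $\{(2,0,0)\}$, $\{(1,1,0)\}$ and $\{(0,0,2)\}$. Thus $b(P)=10$, and Corollary~\ref{c:count} will show that every semigroup in this face has $10-6=4$ minimal relations.
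\end{example}

\begin{lemma}\label{l:blocks}
The blocks of $S$ are the connected components of the graphs $\nabla_n$.
\end{lemma}

\begin{proof}
By (i), adjacent elements of a block are factorizations of the same element, so by (ii) a block lies in a single fiber. We may therefore consider a nonempty $B\subseteq\sZ_S(n)$ with $\nabla_B$ connected. For $i\in\supp(B)$, the set $B-e_i$ is a nonempty subset of the fiber $\sZ_S(n-n_i)=\sZ_S(n)-e_i$. So it is a fiber exactly when $B$ contains every $z\in\sZ_S(n)$ with $z_i>0$. This holds for all $i\in\supp(B)$ exactly when no edge of $\nabla_n$ leaves $B$.
\end{proof}

\begin{prop}\label{p:components}
Each block of $P$ lies in a fiber of $S$. The components of $\nabla_n$ are the blocks of $P$ lying in $\sZ_S(n)$ together with, when $n\notin\Ap(S;m)$, one further component $C_n$, which contains every factorization of $n$ with $z_0>0$.
\end{prop}

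\begin{proof}
By Lemma~\ref{l:fibers}, Definition~\ref{d:block} says the same thing about a subset of $\NN^k$ whether it is read in $P$ or in $S$. So by Lemma~\ref{l:blocks}, the blocks of $P$ are the components contained in $\NN^k$. The factorizations of $n$ outside $\NN^k$ are pairwise adjacent, and they exist exactly when $n\notin\Ap(S;m)$.
\end{proof}

\begin{cor}\label{c:count}
Every minimal presentation of every numerical semigroup in $F$ has exactly $b(P)-m$ trades.
\end{cor}

\begin{proof}
By Lemma~\ref{l:tree}, the number of trades at $n$ is one less than the number of components of $\nabla_n$. By Proposition~\ref{p:components}, this is the number of blocks of $P$ in $\sZ_S(n)$, reduced by one if $n$ is among the $m$ Ap\'ery elements. Now sum over $n$.
\end{proof}

The same proposition describes the trades themselves.

\begin{defn}[{\cite[Definition~5.9]{got}}]\label{d:centric}
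A trade $(z,z')$ of $S$ is \emph{$m$-centric} if $z-z_0e_0$ lies in a fiber of $P$. A set of trades is $m$-centric if all its members are.
\end{defn}

\begin{thm}\label{t:centric}
An $m$-centric set $\rho$ of trades is a minimal presentation of $S$ if and only if
\begin{enumerate}[(a)]
\item the trades $(z,z')\in\rho$ with $z_0=0$ form a minimal presentation of $P$, and
\item the vectors $z'$, listed over the trades $(z,z')\in\rho$ with $z_0>0$, consist of exactly one element from each outer Betti element of $P$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{l:tree}, $\rho$ is a minimal presentation exactly when every $G_n(\rho)$ is a tree. An $m$-centric trade $(z,z')$ occurs at an element $z_0m+a_p$, which is an Ap\'ery element exactly when $z_0=0$. So the tree conditions at the Ap\'ery elements amount to (a), by Lemma~\ref{l:fibers} and Lemma~\ref{l:tree} with $A=\Ap(S;m)$.

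At any other $n$, every trade of $\rho$ has $z\in C_n$. Hence $G_n(\rho)$ is a tree exactly when it is a star centered at $C_n$, that is, when the vectors $z'$ consist of one element from each other component. As $n$ ranges over $S\setminus\Ap(S;m)$, these other components are the outer Betti elements, by Proposition~\ref{p:components} and Lemma~\ref{l:fibers}. So the remaining tree conditions amount to (b).
\end{proof}

It follows that $m$-centric minimal presentations exist, and that one choice serves the whole face.

\begin{cor}\label{c:uniform}
Fix a minimal presentation $\rho'$ of $P$. For each outer Betti element $B$, choose $u_B\in B$ and $v_B\in\sZ_P(\ol{u_B})$, and define the affine linear function
\[
\ell_B(\kappa)=\sum_{i=1}^k(u_B-v_B)_i\Big(\kappa_{p_i}+\frac{p_i}{m}\Big),
\]
where each $p_i$ is read in $\{1,\ldots,m-1\}$. For every $S$ in $F$, with Kunz tuple $\kappa$, the set
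\[
\rho'\cup\{(v_B+\ell_B(\kappa)e_0,\ u_B): B\text{ is an outer Betti element of }P\}
\]
is an $m$-centric minimal presentation of $S$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:fibers}, $v_B$ is a factorization of an Ap\'ery element, while $u_B$ is a factorization of a non-Ap\'ery element in the same class modulo $m$. The second element exceeds the first by $(u_B-v_B)\cdot\pi(a)=m\ell_B(\kappa)$, so $\ell_B(\kappa)$ is a positive integer. The listed pairs are thus $m$-centric trades, and they satisfy (a) and (b) of Theorem~\ref{t:centric}.
\end{proof}

\begin{example}\label{e:uniform}
Every semigroup in the face of Examples~\ref{e:dim} and~\ref{e:blocks} is minimally presented by the trades
\[
\begin{array}{r@{\qquad}r}
((0,1,0,1),(0,0,2,0)), & ((2\kappa_1-\kappa_2,0,1,0),(0,2,0,0)),\\[2pt]
((2\kappa_3+1,0,0,0),(0,0,0,2)), & ((\kappa_1+\kappa_2-\kappa_3,0,0,1),(0,1,1,0)).
\end{array}
\]
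For $\langle6,7,8,9\rangle$ itself, $\kappa_1=\kappa_2=\kappa_3=1$.
\end{example}

\begin{remark}
We used that $m$ is the multiplicity only to know that the generators $m,a_{p_1},\ldots,a_{p_k}$ are minimal. For any $m\ge2$ in $S$, the proofs apply unchanged to presentations with respect to this generating set.
\end{remark}

\end{document}
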